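\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{ingredient}{Theorem}
\renewcommand{\theingredient}{\Alph{ingredient}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hol}{\operatorname{Hol}}

\title{Bubbling of Fueter maps and tangencies of infinite order}
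\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle\vspace{-2em}
\begin{abstract}
Rzemieniecki proved that if a sequence of Hamiltonian-perturbed Fueter maps has a smooth limit, with bubbles attached along a set of positive length, then the limiting Hamiltonian belongs to a set of infinite codimension. We give a short proof of this theorem. Such bubbling forces the limit to map a flow line to a curve which touches one of countably many hypersurfaces to infinite order. A single tangency of this kind is already a condition of infinite codimension, and this follows from the linear elliptic estimate and the pigeonhole principle. The proof needs no cycle spaces, Banach manifolds or transversality theory.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed oriented Riemannian $3$--manifold and $(X,g,I_1,I_2,I_3)$ is a closed hyperk\"ahler manifold with twistor sphere $S(X)=\{\sum a_iI_i \mid a\in S^2\}$. We are given a fiberwise isometry $\cI\colon STM\to S(X)$. Each $I\in S(X)$ then determines a unit vector field $v_I$ on $M$ by $\cI(v_I)=I$, and the fields $v_a=v_{I_a}$ form an orthonormal frame. For $H$ in the Fr\'echet space $\cP=C^\infty(M\times X,\bR)$, an \textbf{$H$--Fueter map} is a smooth map $f\colon M\to X$ satisfying
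\begin{equation*}
  \cF_H f:=\sum_{a=1}^3 I_a\,Tf(v_a)-\nabla H(f)=0 .
\end{equation*}
Here $\nabla H$ is the gradient along $X$, evaluated on the graph of $f$.

This nonlinear Dirac equation goes back to Taubes \cite{Ta99}. Hohloch--Noetzel--Salamon \cite{HNS09} built a Floer theory on it for flat targets. For curved targets, sequences of solutions can bubble, in a way described by Walpuski \cite{W17} and Bellettini--Tian \cite{BT19}. We recall the part of their description which enters the theorem below; see also \cite[Section 1]{Rz26}. Let $H_i\to H$ in $\cP$, and let $f_i$ be $H_i$--Fueter maps with $\sup_i\int_M|Tf_i|^2<\infty$. Along a subsequence the following hold.
\begin{itemize}
  \item Outside a closed set $S$ with $\cH^1(S)<\infty$, the maps $f_i$ converge in $C^\infty_{\mathrm{loc}}$ to a solution $f$ of $\cF_Hf=0$.
  \item The energy lost in the limit is a measure whose support $\Gamma\subset S$, the \textbf{bubbling locus}, is $\cH^1$--rectifiable.
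  \item At $\cH^1$--almost every $x\in\Gamma$, the \textbf{bubbles} are non-constant holomorphic maps $\bP^1\to(X,I)$, where $v_I(x)$ spans the approximate tangent line $T_x\Gamma$.
\end{itemize}

A subset $\cP^\times\subset\cP$ has \textbf{infinite codimension} if, for every compact finite-dimensional manifold $K$, the families $\fp\in C^\infty(K,\cP)$ with $\fp(K)\cap\cP^\times=\emptyset$ form a residual set in the Fr\'echet topology. Countable unions of such subsets again have infinite codimension. Our aim is a simpler proof of the following result.

\begin{theorem}[{Rzemieniecki \cite[Theorem 1.1]{Rz26}}]\label{main}
  There is a subset $\cP^\times\subset\cP$ of infinite codimension with the following property. If $H$, $f$ and $\Gamma$ arise as above, and
  \begin{enumerate}[label=\textnormal{(\roman*)},topsep=2pt,itemsep=0pt]
    \item $f$ has a smooth extension to $M$,
    \item the points $x\in\Gamma$ such that $f(x)$ lies on a bubble at $x$ form a set of positive $\cH^1$--measure,
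  \end{enumerate}
  then $H\in\cP^\times$.
\end{theorem}

The idea is as follows. As in \cite{Rz26}, countability gives a large set $E\subset\Gamma$ along which $\Gamma$ is tangent to one vector field $v$, and which $f$ maps into one submanifold of $X$. For us a hypersurface $\{\phi=0\}$ is enough. Since $\phi\circ f$ vanishes on $E$, so does $v(\phi\circ f)$. The new observation is that this step can be repeated: \emph{all} the derivatives $v^k(\phi\circ f)$ vanish on $E$. We thus obtain infinitely many conditions at a single point. The position of that point, the parameter in $K$ and the kernel of the linearized equation supply only finitely many degrees of freedom, so no index has to be computed.

Section~\ref{sec:proof} reduces Theorem~\ref{main} to two statements, Theorems~\ref{thm:A} and~\ref{thm:B}. They are proved in Sections~\ref{sec:spheres} and~\ref{sec:flat}. We end the introduction by comparing the argument with earlier work.

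\begin{rem}
  The proof in \cite{Rz26} covers the rational curves by submanifolds of codimension two. It does so using Barlet's cycle space and the compactness of its components, Campana's Zariski regularity, Remmert's proper mapping theorem and the non-uniruledness of $X$. We replace these by a rank bound for the evaluation map on Douady's space of holomorphic maps. The proof in \cite{Rz26} then imposes first-order conditions at $n$ points, constructs a universal Banach manifold whose projection has index $-n$, and passes from $C^m$ Hamiltonians to smooth families through Fredholm rectifiable sets and Sard's theorem. We replace all of this by Section~\ref{sec:flat}, which works directly with smooth families.
\end{rem}

\begin{rem}
  The overall strategy, including the first differentiation along $\Gamma$, is due to Rzemieniecki. Several of our tools are also known. Lemma~\ref{directions} is due to Verbitsky \cite{Ve04}; compare \cite[Section 8]{W17}. Lemma~\ref{rank} is a classical use of the symplectic form; see \cite[Theorem 4.4]{AV15} for a finer statement. Prescribing the gradient of a Hamiltonian along the graph of a solution is the standard source of perturbations in \cite{HNS09,Rz26}. Proving genericity through normalized differences of nearby solutions and their projections to the kernel, as we do in Section~\ref{sec:flat}, is in the spirit of the local Sard--Smale arguments of Li--Wang \cite{LW22} and Carlotto--Li--Wang \cite{CLW24} for minimal submanifolds.
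\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We state the two ingredients and deduce Theorem~\ref{main} from them. The first says that holomorphic spheres are confined to countably many directions and hypersurfaces.

\begin{ingredient}\label{thm:A}
  There is a countable set $\cA\subset S(X)\times C^\infty(X,\bR)$ with the following property. If $y\in X$ lies on a non-constant $I$--holomorphic sphere, where $I\in S(X)$, then there is a function $\phi$ such that
  \begin{equation*}
    (I,\phi)\in\cA,\qquad \phi(y)=0,\qquad d_y\phi\neq0 .
  \end{equation*}
\end{ingredient}

The second concerns tangencies of infinite order. We regard vector fields as differential operators on functions.

\begin{definition}
  Let $v$ be a nowhere vanishing vector field on $M$ and let $\phi\in C^\infty(X,\bR)$. A smooth map $f\colon M\to X$ is \textbf{$(v,\phi)$--flat} at $x\in M$ if
  \begin{equation*}
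    d_{f(x)}\phi\neq0\qquad\text{and}\qquad v^k(\phi\circ f)(x)=0\quad\text{for all }k\geq0 .
  \end{equation*}
  Denote by $\cP(v,\phi)$ the set of $H\in\cP$ for which some $H$--Fueter map is $(v,\phi)$--flat at some point.
\end{definition}

\begin{ingredient}\label{thm:B}
  For all such $v$ and $\phi$, the set $\cP(v,\phi)$ has infinite codimension.
\end{ingredient}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Theorems~\ref{thm:A} and~\ref{thm:B}, the set
  \begin{equation*}
    \cP^\times:=\bigcup_{(I,\phi)\in\cA}\cP(v_I,\phi)
  \end{equation*}
  has infinite codimension. Assume (i) and (ii). Since $M\setminus S$ is dense, the extension of $f$ is an $H$--Fueter map on $M$.

  As $\Gamma$ is rectifiable and has finite measure, there are countably many embedded $C^1$ curves in $M$ such that almost every $x\in\Gamma$ lies on one of them, say $C$, with $T_xC=T_x\Gamma$ \cite[\S11]{Si83}. By (ii) and Theorem~\ref{thm:A}, there are therefore uncountably many points $x$ satisfying
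  \begin{equation}\label{eq:E}
    x\in C,\qquad v_I(x)\in T_xC,\qquad \phi(f(x))=0,\qquad d_{f(x)}\phi\neq0
  \end{equation}
  for one of these curves $C$ and some $(I,\phi)\in\cA$. The triples $(C,I,\phi)$ are countable in number, so a single triple satisfies \eqref{eq:E} on an uncountable set $E$. Remove from $E$ all points having a neighborhood which meets $E$ in a countable set. This removes only countably many points, so the new set $E$ is non-empty and has no isolated points.

  Suppose that $\psi\in C^\infty(M,\bR)$ vanishes on $E$. Every $x\in E$ is a non-isolated zero of the $C^1$ function $\psi|_C$, so the derivative of $\psi|_C$ vanishes at $x$. Since $v_I(x)\in T_xC$, the smooth function $v_I\psi$ also vanishes on $E$. Starting from $\psi=\phi\circ f$, we find by induction that $v_I^k(\phi\circ f)$ vanishes on $E$ for every $k$. Thus $f$ is $(v_I,\phi)$--flat at each point of $E$, and $H\in\cP^\times$.
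\end{proof}

\section{Holomorphic spheres in hyperk\"ahler manifolds}\label{sec:spheres}

This section proves Theorem~\ref{thm:A}. For $I\in S(X)$, let $\omega_I=g(I\,\cdot,\cdot)$ be the K\"ahler form.

\begin{lemma}\label{directions}
  Only countably many $I\in S(X)$ admit a non-constant holomorphic map $u\colon\bP^1\to(X,I)$.
\end{lemma}

\begin{proof}
  If $I=\sum a_iI_i$, then $\omega_{I_i}(w,Iw)=a_i|w|^2$ for all $w\in TX$. Hence $\int u^*\omega_{I_i}=a_i\operatorname{area}(u)$. Since the area is positive and $|a|=1$, the class of $u$ in the countable group $H_2(X;\bZ)$ determines $a$.
\end{proof}

\begin{lemma}\label{rank}
  Let $N$ be a complex manifold and let $F\colon N\times\bP^1\to(X,I)$ be holomorphic. If $F(\cdot,0)$ is a submersion at $s\in N$, then $u=F(s,\cdot)$ is constant.
\end{lemma}

\begin{proof}
  Choose $J\in S(X)$ orthogonal to $I$. Then $\Omega=\omega_J+\sqrt{-1}\,\omega_{IJ}$ is a holomorphic symplectic form on $(X,I)$. For $w\in T_sN$, the derivative $\partial_wF(s,\cdot)$ is a holomorphic section of $u^*TX$. So $\Omega(\partial_wF,Tu(\cdot))$ is a holomorphic $1$--form on $\bP^1$, and therefore zero. For $z$ near $0$, the vectors $\partial_wF(s,z)$ fill out $T_{u(z)}X$. As $\Omega$ is non-degenerate, $Tu$ vanishes near $0$, and $u$ is constant by the identity theorem.
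\end{proof}

To place all spheres in countably many families, we use the following standard result.

\begin{theorem}[{Douady \cite[\S10]{Do66}}]\label{douady}
  For a complex manifold $Y$, the set $\Hol(\bP^1,Y)$ of holomorphic maps, with the compact-open topology, has the structure of a reduced (locally finite-dimensional) complex space for which the evaluation map $\Hol(\bP^1,Y)\times\bP^1\to Y$ is holomorphic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  By Lemma~\ref{directions}, it suffices to treat one $I$. The non-constant maps form an open subset $R\subset\Hol(\bP^1,(X,I))$, which is second countable because its topology is the compact-open one. Since spheres can be reparametrized, the points lying on them form the image of the holomorphic map $e\colon R\to X$, $e(u)=u(0)$.

  A second countable reduced complex space with a holomorphic map $e$ to $X$ is a countable union of complex manifolds on each of which $e$ has constant rank. Indeed, by passing to a countable open cover we may assume that the space has finite dimension $n$, and argue by induction on $n$. The singular locus is analytic of dimension less than $n$. On each of the countably many components of the regular locus, the rank of $e$ is constant outside an analytic subset of dimension less than $n$. The induction hypothesis applies to these analytic subsets.

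  Let $N\subset R$ be one of the resulting manifolds. By Lemma~\ref{rank}, the rank of $e|_N$ is less than $\dim X$. By the constant rank theorem, every point of $N$ has a neighborhood in $N$ which $e$ maps into a coordinate hyperplane of a real chart of $X$. Multiplying that coordinate by a cutoff function and shrinking the neighborhood, we obtain $\phi\in C^\infty(X,\bR)$ with $\phi=0$ and $d\phi\neq0$ on the image of the neighborhood. Countably many such neighborhoods cover $N$, and we put the corresponding pairs $(I,\phi)$ into $\cA$.
\end{proof}

\section{Fueter maps with a flat point}\label{sec:flat}

It remains to prove Theorem~\ref{thm:B}. We prepare with two lemmas.

Let $f$ be an $H$--Fueter map. The maps near $f$ in $C^\infty(M,X)$ can be written uniquely as $\exp_f\zeta$ with $\zeta\in\Gamma(f^*TX)$ small. The linearization of $\cF_H$ at $f$ is
\begin{equation*}
  D\xi=\sum_{a=1}^3I_a\nabla_{v_a}\xi-\nabla_\xi\nabla H .
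\end{equation*}
Its symbol $\sum\theta(v_a)I_a$ at a covector $\theta$ has square $-|\theta|^2$, so $D$ is elliptic. Hence $\ker D$ is finite-dimensional. If $P$ denotes the $L^2$--orthogonal projection onto $\ker D$ and $\|\cdot\|_k$ the $W^{k,2}$ norm, then the elliptic estimate reads
\begin{equation}\label{eq:elliptic}
  \|\xi\|_{k+1}\leq c_k\big(\|D\xi\|_k+\|P\xi\|_0\big)\qquad\text{for all }k\geq0 .
\end{equation}
The first lemma identifies the limit of difference quotients of solutions. All its limits are in $C^\infty$.

\begin{lemma}\label{quotients}
  Let $f_j=\exp_f\zeta_j$ be $H_j$--Fueter and $f_j'=\exp_f\zeta_j'$ be $H_j'$--Fueter, where $H_j,H_j'\to H$ and $\zeta_j,\zeta_j'\to0$. Suppose that $\epsilon_j>0$, $h\in\cP$ and $\xi\in\Gamma(f^*TX)$ satisfy
  \begin{equation*}
    \frac{H_j-H_j'}{\epsilon_j}\to h,\qquad \frac{P(\zeta_j-\zeta_j')}{\epsilon_j}\to0,\qquad D\xi=\nabla h(f),\qquad P\xi=0 .
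  \end{equation*}
  Then $\eta_j:=(\zeta_j-\zeta_j')/\epsilon_j\to\xi$.
\end{lemma}

\begin{proof}
  Let $\Pi_\zeta$ be parallel transport from $\exp_f\zeta$ back to $f$, and put $G_j(\zeta)=\Pi_\zeta\,\cF_{H_j}(\exp_f\zeta)$. Locally, $G_j(\zeta)$ is a smooth function of the base point, $\zeta$ and the first derivatives of $\zeta$. These functions converge smoothly to the one defined by $H$, whose linearization at $\zeta=0$ is $D$. Therefore the coefficients of the linear first-order operators
  \begin{equation*}
    D_j:=\int_0^1 d_{\zeta_j'+s(\zeta_j-\zeta_j')}G_j\;ds
  \end{equation*}
  converge in $C^\infty$ to those of $D$. The two Fueter equations say that $G_j(\zeta_j)=0$ and $G_j(\zeta_j')=-\Pi_{\zeta_j'}\nabla(H_j-H_j')(f_j')$. Hence
  \begin{equation*}
    D_j\eta_j=\frac{G_j(\zeta_j)-G_j(\zeta_j')}{\epsilon_j}
    =\Pi_{\zeta_j'}\nabla\Big(\frac{H_j-H_j'}{\epsilon_j}\Big)(f_j')\longrightarrow\nabla h(f)=D\xi .
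  \end{equation*}
  It follows that $D_j(\eta_j-\xi)\to0$, and by assumption $P(\eta_j-\xi)\to0$. For fixed $k$ and large $j$, the estimate \eqref{eq:elliptic} holds with $D_j$ and $2c_k$ in place of $D$ and $c_k$. Thus $\|\eta_j-\xi\|_{k+1}\to0$ for every $k$.
\end{proof}

The second lemma expresses that $r$ parameters cannot keep track of $r+1$ directions.

\begin{lemma}\label{pigeonhole}
  Let $V$ be a Fr\'echet space with a continuous seminorm $\|\cdot\|$. Let $\Xi$ be a Euclidean space of dimension $r+1$ and let $\xi\mapsto h_\xi$ be a linear map $\Xi\to V$. Let $U$ be a set with a bounded map $z\colon U\to\bR^r$ and a map $\pi\colon U\to V$ such that $\overline{\pi(U)}$ has an interior point. Then for every $\delta>0$ there are $b,b'\in U$, a number $\epsilon>0$ and a unit vector $\xi\in\Xi$ with
  \begin{equation*}
    \|\pi(b)-\pi(b')-\epsilon h_\xi\|\leq\delta\epsilon\qquad\text{and}\qquad|z(b)-z(b')|\leq\delta\epsilon .
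  \end{equation*}
\end{lemma}

\begin{proof}
  There are $\fq\in V$ and a cube $Q\subset\Xi$ such that $\fq+h_\sigma\in\overline{\pi(U)}$ for all $\sigma\in Q$. Take a grid in $Q$ of small mesh $\rho$. For each grid point $\sigma$, choose $b_\sigma\in U$ with $\|\pi(b_\sigma)-\fq-h_\sigma\|\leq\delta\rho/2$. The number of grid points is of order $\rho^{-r-1}$, whereas $z(U)$ is covered by $O(\rho^{-r})$ sets of diameter at most $\delta\rho$. So for small $\rho$ there are grid points $\sigma\neq\sigma'$ with $|z(b_\sigma)-z(b_{\sigma'})|\leq\delta\rho$. Take $b=b_\sigma$, $b'=b_{\sigma'}$, $\epsilon=|\sigma-\sigma'|\geq\rho$ and $\xi=(\sigma-\sigma')/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Fix a compact manifold $K$ and let $V=C^\infty(K,\cP)=C^\infty(K\times M\times X,\bR)$. We regard elements of $\cP$ as constant families in $V$. Put
  \begin{equation*}
    \cZ:=\big\{(\fp,t,x,f)\in V\times K\times M\times C^\infty(M,X)\;\big|\;\cF_{\fp(t)}f=0,\ f\text{ is $(v,\phi)$--flat at }x\big\},
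  \end{equation*}
  and let $\pi\colon\cZ\to V$ be the projection. We have to show that $\pi(\cZ)$ is meager. Since $\cZ$ is second countable, it suffices to show that each point of $\cZ$ has a neighborhood with nowhere dense image. Suppose that $b=(\fp,t,x,f)$ has no such neighborhood. Let $D$ and $P$ be the operators associated with $f$ and $H=\fp(t)$.

  \medskip\noindent\emph{Step 1: finitely many parameters.}
  Using charts of $K$ and $M$ around $t$ and $x$, define a bounded map on a neighborhood of $b$ in $\cZ$ by
  \begin{equation*}
    z(\tilde\fp,\tilde t,\tilde x,\exp_f\zeta):=(\tilde t,\tilde x,P\zeta)\in\bR^r,\qquad r:=\dim K+3+\dim\ker D .
  \end{equation*}

  \medskip\noindent\emph{Step 2: variations which destroy flatness.}
  Choose $\tau\in C^\infty(M,\bR)$ with $\tau(x)=0$ and $v\tau(x)\neq0$. For a real polynomial $q$, consider the section $\xi=q(\tau)\,\nabla\phi(f)$ of $f^*TX$. If $q$ vanishes to order exactly $k\geq0$ at $0$, then
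  \begin{equation}\label{eq:notflat}
    v^k\big(d\phi(\xi)\big)(x)=q^{(k)}(0)\,\big(v\tau(x)\big)^k\,|\nabla\phi(f(x))|^2\neq0 .
  \end{equation}
  In particular, these sections form an infinite-dimensional space. As $P$ has finite rank, this space has a subspace $\Xi$ of dimension $r+1$ on which $P$ vanishes. Give $\Xi$ the $L^2$ inner product.

  Let $\chi$ be a cutoff function which equals $1$ near $0$ and is supported below the injectivity radius of $X$. For $\xi\in\Xi$, define $h_\xi\in\cP$ near the graph of $f$ by
  \begin{equation*}
    h_\xi\big(p,\exp_{f(p)}w\big):=\chi(|w|)\,\langle D\xi(p),w\rangle,
  \end{equation*}
  and extend it by zero. Then $h_\xi$ is linear in $\xi$, and $\nabla h_\xi(f)=D\xi$.

  \medskip\noindent\emph{Step 3: the contradiction.}
  Let $(U_j)$ be a decreasing basis of small neighborhoods of $b$ in $\cZ$. By assumption, each $\overline{\pi(U_j)}$ has an interior point. Apply Lemma~\ref{pigeonhole} to $U_j$, with the $C^j$ norm on $V$ and $\delta=1/j$, and pass to a subsequence along which the unit vectors converge. We obtain numbers $\epsilon_j>0$, a unit vector $\xi\in\Xi$ and points
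  \begin{equation*}
    b_j=(\fp_j,t_j,x_j,f_j)\to b,\qquad b_j'=(\fp_j',t_j',x_j',f_j')\to b
  \end{equation*}
  of $\cZ$ such that
  \begin{equation}\label{eq:pairs}
    \frac{\fp_j-\fp_j'}{\epsilon_j}\to h_\xi\ \text{ in }V\qquad\text{and}\qquad|z(b_j)-z(b_j')|=o(\epsilon_j).
  \end{equation}
  Write $f_j=\exp_f\zeta_j$ and $f_j'=\exp_f\zeta_j'$, and put $H_j=\fp_j(t_j)$ and $H_j'=\fp_j'(t_j')$. The sequence $(\fp_j')$ is bounded in $V$ and $|t_j-t_j'|=o(\epsilon_j)$, so
  \begin{equation*}
    \frac{H_j-H_j'}{\epsilon_j}=\frac{(\fp_j-\fp_j')(t_j)}{\epsilon_j}+\frac{\fp_j'(t_j)-\fp_j'(t_j')}{\epsilon_j}\longrightarrow h_\xi\quad\text{in }\cP .
  \end{equation*}
  Moreover, $P(\zeta_j-\zeta_j')=o(\epsilon_j)$ by \eqref{eq:pairs}. Lemma~\ref{quotients} now gives $(\zeta_j-\zeta_j')/\epsilon_j\to\xi$ in $C^\infty$. By the fundamental theorem of calculus, the functions $\psi_j=\phi\circ f_j$ and $\psi_j'=\phi\circ f_j'$ then satisfy
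  \begin{equation*}
    \frac{\psi_j-\psi_j'}{\epsilon_j}\to d\phi(\xi)\quad\text{in }C^\infty(M,\bR).
  \end{equation*}
  Flatness says that $v^k\psi_j(x_j)=0=v^k\psi_j'(x_j')$ for every $k$. Consequently,
  \begin{equation*}
    v^k\big(d\phi(\xi)\big)(x)=\lim_{j\to\infty}\frac{v^k\psi_j(x_j)-v^k\psi_j'(x_j)}{\epsilon_j}
    =\lim_{j\to\infty}\frac{v^k\psi_j'(x_j')-v^k\psi_j'(x_j)}{\epsilon_j}=0,
  \end{equation*}
  because $(\psi_j')$ is bounded in $C^{k+1}$ and $|x_j-x_j'|=o(\epsilon_j)$. This holds for every $k\geq0$. Since $\xi$ is a non-zero element of $\Xi$, it contradicts \eqref{eq:notflat}.
\end{proof}

\end{document}
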